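\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}

\title[A niche moving at a variable speed]{Can a population with non-local dispersal follow a niche moving at a variable speed?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation
$$\partial_tU=\M[U]+f(x-X(t),U)\quad\text{for } t>0,\ x\in\R^N,$$
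where $f$ is a KPP non-linearity with a bounded niche and $X$ is an arbitrary path with bounded increments. The dispersal $\M$ may be $J\star U-U$, with no condition on the tail of $J$, a fractional Laplacian, or the Laplacian. We prove a necessary and sufficient condition for persistence. It contains the criterion obtained by Coville for $N=1$, $X(t)=ct$ and $J$ compactly supported. We then optimise over the path. For symmetric dispersal, the steady motion is the worst rectilinear motion of given quadratic mean speed. For any dispersal, the best growth rate at a given mean velocity is a Legendre transform. For symmetric dispersal on the line this gives two optimal speeds $c^*\le c^\sharp$. The population persists whenever the quadratic mean speed is below $c^*$, and dies out whenever the mean speed is above $c^\sharp$. The two speeds agree for every niche if and only if dispersal is local. The first is always finite, while the second is finite exactly when the kernel has an exponential moment.
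\end{abstract}

\maketitle

\section{Introduction}

A warming climate displaces the region in which a species can reproduce. Most models let this region travel at a constant speed, although real climatic zones stall, accelerate and sometimes retreat. We ask which conclusions remain true for such irregular motions when individuals disperse over long distances.

For local diffusion and a constant speed $c$, persistence is decided by the sign of a principal eigenvalue, whose dependence on $c$ is explicit \cite{BDNZ,BR}. For the non-local model
\begin{equation}\label{eq:steady}
\partial_tU=J\star U-U+f(x-ct,U)\quad\text{for } t>0,\ x\in\R,
\end{equation}
the case $c=0$ was treated in \cite{BCV} and a particular family of niches in \cite{DSZ}. Coville \cite[Theorem 1.1]{Cov} then dealt with general bounded niches and compactly supported kernels. He proved that a positive travelling wave exists exactly when a generalised principal eigenvalue $\lambda_p(c)$ is negative. This wave is unique and globally attracting, and in its absence all solutions vanish. For even kernels he found a speed below which the population survives and a speed above which it dies, and he asked whether they coincide. He obtained two such speeds for some fat-tailed kernels too \cite[Theorem 1.6]{Cov}. Since then the fractional Laplacian on the line has been treated at constant speed \cite{FNQ}, and the spectral theory of \cite{CH} for autonomous operators with a drift has been extended in \cite{TZ,Vo}.

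Less is known when the speed varies. For local diffusion, Shen, Shen, Xue and Zhou \cite{SSXZ} give a persistence criterion for almost periodic speeds and report that fluctuations are harmful; see also \cite{MLB}. Bouhours and Lewis \cite{BL} consider an integrodifference model whose niche is randomly displaced around a steady motion. Cloez, El Abdouni and Gabriel \cite{CEG} develop a linear Floquet theory for non-local operators with a periodic drift and a potential tending to $-\infty$.

Here we consider
\begin{equation}\label{eq:main}
\partial_tU=\M[U]+f(x-X(t),U)\quad\text{for } t>0,\ x\in\R^N .
\end{equation}
The operator $\M$ generates a semigroup $u\mapsto p_t\star u$, where $p_t$ is the law at time $t$ of a L\'evy process $Y$. Thus
$$\M[u]=\dv(\mathsf A\nabla u)-\mathsf b\cdot\nabla u+\int\big(u(\cdot-z)-u+\one_{|z|\le1}\,z\cdot\nabla u\big)\,\nu(dz),$$
where $\nu$ is the jump measure \cite{Sato}. We call $\M$ \emph{symmetric} if the measures $p_t$ are even. Our only standing assumption on $\M$ is that, for some $\beta\in(0,+\infty]$ and all $t>0$,
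\begin{equation}\label{H1}\tag{\textbf{H1}}
p_t=e^{-\beta t}\delta_0+k_t(z)\,dz,\quad\text{and $k_t$ has a positive lower bound on each ball.}
\end{equation}
This holds with $\beta=1$ and $\nu=J(z)\,dz$ for $\M[u]=J\star u-u$, whenever $J$ is a probability density with a positive lower bound near $0$. It holds with $\beta=+\infty$ for $\M=-(-\Delta)^s$, $0<s\le1$.

We write $f(x,s)=s\,g(x,s)$ and $a(x):=g(x,0)$. We keep the KPP assumptions of \cite{Cov}, with less regularity:
\begin{equation}\label{H2}\tag{\textbf{H2}}
\begin{cases}
\text{$g$ is bounded and uniformly continuous on each set $\R^N\times[0,M]$,}\\
\text{$f$ is Lipschitz in $s$ on each of these sets, uniformly in $x$,}\\
\text{$g$ is strictly decreasing in $s$, and $g(\cdot,M_0)\le0$ for some $M_0>0$,}
\end{cases}
\end{equation}
\begin{equation}\label{H3}\tag{\textbf{H3}}
\text{there are $q,R_0>0$ such that $a(x)\le-q$ for $|x|\ge R_0$.}
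\end{equation}
These three assumptions are in force throughout. Solutions are non-negative bounded mild solutions. A solution is \emph{non-trivial} if its initial datum is not zero almost everywhere.

A \emph{motion} is a Borel map $X:[0,\infty)\to\R^N$ with $\sup_{|t-s|\le1}|X(t)-X(s)|<\infty$. It has \emph{mean velocity} $c$ if $X(t)/t\to c$. It is \emph{periodic} if $X(t+T)=X(t)+cT$ for some $T>0$ and $c\in\R^N$, and \emph{steady} if $X(t)=ct$. We say that the population \emph{persists along $X$} if every non-trivial solution satisfies
$$\liminf_{t\to\infty}\ \inf_{|x-X(t)|\le R}U(t,x)>0\quad\text{for all } R>0 .$$
It \emph{dies out} if $\|U(t)\|_\infty\to0$ for every solution.

Let $\Phi(t,s)$ be the solution operator of the linear equation $\partial_tV=\M[V]+a(x-X(t))V$. We set
\begin{equation}\label{eq:deflambda}
m_R(t,s):=\int_{B_R(X(t))}\Phi(t,s)\one_{B_R(X(s))},\qquad
\lambda_p[X]:=-\lim_{T\to\infty}\frac1T\inf_{s\ge0}\log m_R(s+T,s).
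\end{equation}
We shall see that the limit exists and does not depend on $R$. For the steady motion of velocity $c$ it equals the eigenvalue used in \cite{Cov}, namely
$$\lambda_p(c):=\sup\{\lambda\,|\,\exists\varphi\in C^2(\R^N),\ \varphi>0,\ c\cdot\nabla\varphi+\M[\varphi]+a\varphi+\lambda\varphi\le0\}.$$
Our first result is the persistence criterion.

\begin{theorem}\label{thm:crit}
Let $X$ be a motion.
\begin{itemize}
\item[(i)] If $\lambda_p[X]<0$, the population persists along $X$, and $\|U_1(t)-U_2(t)\|_\infty\to0$ for any two non-trivial solutions.
\item[(ii)] If $\lambda_p[X]\ge0$, then $\liminf_{t\to\infty}\int_{B_R(X(t))}U(t,x)\,dx=0$ for every solution and every $R$.
\item[(iii)] Let $X$ be periodic. A positive solution with $\bar U(t+T,x+cT)=\bar U(t,x)$ exists if and only if $\lambda_p[X]<0$. It is then unique and attracts all non-trivial solutions uniformly. Otherwise the population dies out.
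\end{itemize}
\end{theorem}

For a steady motion, uniqueness forces $\bar U(t,x)=u(x-ct)$. So (iii) contains \cite[Theorem 1.1]{Cov}, and extends it to all dimensions and all tails.

The next two results compare different motions. When $X\in H^1_{loc}([0,\infty))$, we define its \emph{quadratic mean speed} $c_2(X)\ge0$ by
$$c_2(X)^2:=\limsup_{T\to\infty}\ \sup_{s\ge0}\frac1T\int_s^{s+T}|\dot X|^2 .$$

\begin{theorem}\label{thm:worst}
Let $\M$ be symmetric. Then $\lambda_p[X]\ge\lambda_p(0)$ for every motion. If $X(t)=\xi(t)e$, with $e$ a unit vector and $c_2(X)<\infty$, then
\begin{equation}\label{eq:worst}
\lambda_p[X]\le\lambda_p\big(c_2(X)\,e\big).
\end{equation}
\end{theorem}

For the opposite problem, define for $\alpha,c\in\R^N$
\begin{equation}\label{eq:H}
\begin{gathered}
\Gamma_\alpha(T):=\sup_X\ \E\exp\Big(\alpha\cdot Y_T+\int_0^Ta(Y_t-X(t))\,dt\Big),\\
H(\alpha):=\lim_{T\to\infty}\frac{\log\Gamma_\alpha(T)}{T}\in(-\infty,+\infty],\qquad
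I(c):=\sup_\alpha\big(\alpha\cdot c-H(\alpha)\big).
\end{gathered}
\end{equation}
The first supremum is over all bounded Borel maps $X:[0,T]\to\R^N$.

\begin{theorem}\label{thm:best}
For every $c\in\R^N$, whether or not $\M$ is symmetric,
$$\inf\{\lambda_p[X]\,|\,X\text{ has mean velocity }c\}=I(c),$$
and the infimum over smooth periodic motions is the same. Hence the mean velocities compatible with persistence form the open convex set $\{I<0\}$. If $I(c)>0$, the population dies out exponentially fast along every motion of mean velocity $c$.
\end{theorem}

On the line these results give two critical speeds, both optimal.

\begin{theorem}\label{thm:speeds}
Let $N=1$, let $\M$ be symmetric and assume $\lambda_p(0)<0$. Set
$$c^*:=\sup\{c\ge0\,|\,\lambda_p(c)<0\},\qquad c^\sharp:=\inf_{\alpha>0}\frac{H(\alpha)}{\alpha}.$$
Then $0<c^*<\infty$, $c^*\le c^\sharp$, and the following hold.
\begin{itemize}
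\item[(i)] The population persists along every motion with $c_2(X)<c^*$. It dies out along the steady motions with $|c|\ge c^*$.
\item[(ii)] If $|c|>c^\sharp$, the population dies out along every motion of mean velocity $c$. If $|c|<c^\sharp$, it persists along some smooth periodic motion of mean velocity $c$.
\item[(iii)] $c^\sharp<\infty$ if and only if $\int_{z>1}e^{\alpha z}\nu(dz)<\infty$ for some $\alpha>0$.
\item[(iv)] If $\nu=0$, then $c^\sharp=c^*$ for every $f$. If $\nu\ne0$, the ratio $c^\sharp/c^*$ is unbounded as $f$ varies, $\M$ being fixed.
\end{itemize}
\end{theorem}

Thus a fat-tailed population that survives at rest can follow its niche at \emph{any} mean speed, if the motion is suitably uneven. The extinction at large speeds in \cite[Theorem 1.6]{Cov} therefore depends on the speed being constant. By (iv), fluctuations can also rescue a population whose kernel is compactly supported. This never happens for the Laplacian.

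Last, the restriction to rectilinear motions in Theorem \ref{thm:worst} cannot be removed, even when $J$ and $f$ are radial.

\begin{proposition}\label{prop:turn}
Let $N\ge2$, $\M[u]=J\star u-u$ and $\eps>0$. There is a non-linearity $f$, radial in $x$, such that the population persists along every steady motion with $|c|\le1$, but dies out along a smooth periodic motion with $|\dot X|\le\eps$.
\end{proposition}

\subsection{Further comments}
Restricted to steady motions, Theorem \ref{thm:speeds}(i) says that the two speeds of \cite[Theorem 1.4]{Cov} can be taken equal. For variable speeds, the quadratic mean cannot in general be replaced by a lower mean (Remark \ref{rem:two}). A version with ordinary time averages, suited to random speeds, is given in Remark \ref{rem:avg}. We do not determine which individual niches satisfy $c^*=c^\sharp$ for a given thin-tailed kernel.

A principal eigenfunction on $\R^N$ need not exist in our setting, and we never use one. Compactness is replaced by the translation estimate \eqref{eq:trans}, which costs only an arbitrarily small exponential factor.

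Several ingredients come from elsewhere. Definition \eqref{eq:deflambda} is a least mean, as in \cite{NR}. The functional in Lemma \ref{lem:torus} is that of Donsker and Varadhan \cite{DV}. Functionals of this kind, weighted by the direct and adjoint eigenfunctions, were used in \cite{LLPZ} to prove monotonicity of eigenvalues of local operators. Our quadratic estimate of it is inspired by the bound on current fluctuations in \cite{GHPE}. The inequality $\lambda_p[X]\ge\lambda_p(0)$ is a simple relative of the Pascal principle for traps, see \cite{DGRS}. The proof of Theorem \ref{thm:best} adapts the subadditive proof of Cram\'er's theorem \cite[Section 6.1]{DZ}.

Section \ref{s:cp} collects the comparison tools. Section \ref{s:spec} studies $\lambda_p[X]$ and proves the spectral statements of Theorems \ref{thm:worst} and \ref{thm:best}. The three parts of Theorem \ref{thm:crit} are proved in Sections \ref{s:suff}, \ref{s:nec} and \ref{s:long}. Theorem \ref{thm:speeds} and Proposition \ref{prop:turn} are proved in Section \ref{s:speeds}.

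\subsection{Notations}
\begin{itemize}
\item $\|\cdot\|_\infty$ is the pointwise supremum, and $\langle\cdot,\cdot\rangle$ is the $L^2$ pairing.
\item $\chi_t^R$ is the indicator function of $B_R(X(t))$. When $R=R_0+1$ we write $B$, $\chi_t$ and $m$ for $B_R(0)$, $\chi_t^R$ and $m_R$.
\item $\omega$ is the modulus of continuity of $a$, and $K:=\|a\|_\infty+q$.
\item In evolution equations, $a$ and $g(U)$ stand for $a(x-X(t))$ and $g(x-X(t),U(t,x))$.
\item The positive constants $\kappa$ and $C$ may change from line to line.
\end{itemize}

\section{Comparison principles}\label{s:cp}

Let $V,F$ be Borel functions, bounded on bounded time intervals. The equation $\partial_tV-\M[V]=F$ means that $V(t)=p_{t-s}\star V(s)+\int_s^tp_{t-r}\star F(r)\,dr$ pointwise for $s\le t$. Differential inequalities are inequalities on $F$.

For a bounded Borel potential $b$, the solution operator of $\partial_tV=\M[V]+bV$ is given by the Feynman--Kac formula
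\begin{equation}\label{eq:FK}
\Phi_b(t,s)u(x)=\E\Big[u(x-Y_{t-s})\exp\int_s^tb(r,x-Y_{t-r})\,dr\Big].
\end{equation}
Reversing the order of the increments of $Y$ gives, for $u,v\ge0$,
\begin{equation}\label{eq:FKfor}
\langle v,\Phi_b(t,s)u\rangle=\int u(y)\,\E\Big[v(y+Y_{t-s})\exp\int_s^tb(r,y+Y_{r-s})\,dr\Big]dy .
\end{equation}
If $\partial_tV-\M[V]-bV=F$, Duhamel's formula reads $V(t)=\Phi_b(t,s)V(s)+\int_s^t\Phi_b(t,r)F(r)\,dr$. Since $\Phi_b$ preserves positivity, the comparison principle holds for linear equations, and hence for \eqref{eq:main}.

Constants $M\ge M_0$ are super-solutions of \eqref{eq:main}. So Picard iteration gives a unique global solution $0\le U\le M$ for each Borel datum $0\le u_0\le M$. It is continuous in $x$ if $u_0$ is, and
$$U(t)=\Phi_{g(U)}(t,s)U(s)\le\Phi(t,s)U(s).$$

For $u\ge0$ and $|h|\le\eta$, formula \eqref{eq:FK} gives the translation estimate
\begin{equation}\label{eq:trans}
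e^{-\omega(\eta)(t-s)}\Phi(t,s)u(x)\le\Phi(t,s)[u(\cdot-h)](x+h)\le e^{\omega(\eta)(t-s)}\Phi(t,s)u(x).
\end{equation}

\begin{lemma}\label{lem:spread}
Given $R$, $T$ and a bound on $\|b\|_\infty$, there is $\kappa>0$ such that
$$\Phi_b(t,s)u(x)\ge\kappa\int_{B_R(x)}u\qquad\text{for all } u\ge0,\ x\in\R^N,\ 1\le t-s\le T.$$
\end{lemma}

\begin{proof}
By tightness there is $R'$ with $p_r(B_{R'})\ge\frac12$ for $r\le T$. Hence $p_{t-s}=p_1\star p_{t-s-1}$ dominates $\frac12\inf_{B_{R+R'}}k_1$ times Lebesgue measure on $B_R$. Now use \eqref{eq:FK}.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $U$ be a solution and $\eta>0$. There are $T$ and $R$ such that $U(t,x)\le\eta$ for $t\ge T$ and $|x-X(t)|\ge R$.
\end{lemma}

\begin{proof}
If $U\le M$, then $\partial_tU\le\M[U]-qU+KM\chi_t$. So for $t\ge T$,
$$U(t,x)\le Me^{-qT}+KM\int_0^T(p_r\star\chi_{t-r})(x)\,dr.$$
Fix $T$ large. The family $(p_r)_{r\le T}$ is tight and $X(t)-X(t-r)$ is bounded. Hence the integral tends to $0$ as $|x-X(t)|\to\infty$, uniformly in $t$.
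\end{proof}

\section{Spectral theory along a motion}\label{s:spec}

\subsection{Generic properties}
Fix a motion $X$. Its increments are bounded, so Lemma \ref{lem:spread} gives, for all radii $R,R'$ and all $T$, a constant $\kappa>0$ such that
\begin{align}
\Phi(t+1,s)\chi_s^{R'}&\ge\kappa\,m_{R'}(t,s)\,\chi_{t+1}^R&&\text{for } s\le t,\label{eq:link1}\\
m_R(t,s)&\ge\kappa\,m_{R'}(\tau,\sigma)&&\text{for $\sigma\le\tau$ with } \sigma-s,\ t-\tau\in[1,T].\label{eq:link2}
\end{align}
Cutting $[s,t]$ into intervals with lengths in $[1,2]$, we also find $L>0$ such that
\begin{equation}\label{eq:rough}
e^{-L(t-s)}\le m(t,s)\le|B|\,e^{\|a\|_\infty(t-s)}\quad\text{for } t-s\ge1.
\end{equation}
Similar bounds hold for every $m_R$.

\begin{proposition}\label{prop:basic}
The limit in \eqref{eq:deflambda} exists, is finite and does not depend on $R$. Suppose that $X(t+T)=X(t)+cT$ and that
$$\Phi(T,0)\one_D\ge e^{-\lambda T}\one_{D+cT}$$
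for some ball $D$. Then $\lambda_p[X]\le\lambda$.
\end{proposition}

\begin{proof}
By \eqref{eq:link1}, the function $T\mapsto\inf_s\log(\kappa\,m_R(s+T-1,s))$ is superadditive on $[2,\infty)$. Fekete's lemma and \eqref{eq:rough} give a finite limit, which is independent of $R$ by \eqref{eq:link2}.

In the periodic case, iteration gives $m_R(nT,kT)\ge|D|e^{-\lambda(n-k)T}$ for $R$ large. Every long interval $[s,t]$ contains an interval $[kT,nT]$ with gaps of length in $[1,T+1]$ at both ends. We conclude by \eqref{eq:link2}.
\end{proof}

For the steady motion of velocity $c$ we use the semigroup in the moving frame,
\begin{equation}\label{eq:S}
S^c_tu(x):=\Phi(t,0)u(x+ct)=\E\Big[u(x+ct-Y_t)\exp\int_0^ta(x+cr-Y_r)\,dr\Big].
\end{equation}
Its generator acts on $C^2_c(\R^N)$ as $\mathcal A:=c\cdot\nabla+\M+a$.

\begin{proposition}\label{prop:steady}
If $X(t)=ct$, then $\lambda_p[X]=\lambda_p(c)$.
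\end{proposition}

\begin{proof}
Let $\theta_n\in C_c^\infty$ be non-negative cut-off functions increasing to $1$, with $\theta_n=1$ on $B_n$.

Suppose that $\varphi>0$ and $(\mathcal A+\lambda)\varphi\le0$. Then $(\mathcal A+\lambda)(\theta_n\varphi)\le0$ in $B_n$. Apply Dynkin's formula to $\theta_n\varphi$, stopped on leaving $B_n$, and let $n\to\infty$. This gives $S_t^c\varphi\le e^{-\lambda t}\varphi$. Hence $m(t,0)\le Ce^{-\lambda t}$ and $\lambda_p[X]\ge\lambda$.

Conversely, let $\lambda<\lambda_p[X]$. The function $v:=\int_0^\infty e^{\lambda t}S^c_t\one_B\,dt$ is positive and locally integrable, and $S_t^cv\le e^{-\lambda t}v$. Let $\varphi$ be a mollification of $v$ at scale $\eta$. By \eqref{eq:trans},
$$S_t^c(\theta_n\varphi)\le S^c_t\varphi\le e^{(\omega(\eta)-\lambda)t}\varphi .$$
In $B_n$ equality holds at $t=0$, so we may differentiate the outer terms there. Letting $n\to\infty$, monotone convergence gives $\mathcal A\varphi\le(\omega(\eta)-\lambda)\varphi$. Thus $\lambda_p(c)\ge\lambda-\omega(\eta)$ for all $\eta>0$.
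\end{proof}

When $\M[u]=J\star u-u$, the first half of this proof also applies to $\varphi\in C^1$. So the test functions of \cite{Cov} define the same number.

The next lemma bounds the global growth of the linear equation by its growth in the niche.

\begin{lemma}\label{lem:loc}
For each $\eps>0$ there is $C$ such that, for all $s\le t$,
$$\|\Phi(t,s)1\|_\infty\le Ce^{\eps(t-s)}\Big(e^{-q(t-s)}+\sup_{s\le\sigma\le\tau\le t}e^{-q(t-\tau+\sigma-s)}m(\tau,\sigma)\Big).$$
\end{lemma}

\begin{proof}
Since $a(\cdot-X(t))+q\le K\chi_t^{R_0}$, the two forms of Duhamel's formula give
\begin{align*}
\Phi(t,s)1&\le e^{-q(t-s)}+K\int_s^te^{-q(t-\tau)}\|\chi_\tau^{R_0}\Phi(\tau,s)1\|_\infty\,d\tau,\\
\Phi(\tau,s)1&\le e^{-q(\tau-s)}+K\int_s^\tau e^{-q(\sigma-s)}\,\Phi(\tau,\sigma)\chi_\sigma^{R_0}\,d\sigma .
\end{align*}
Averaging \eqref{eq:trans} over $h\in B_\eta$, with $\eta\le1$, gives
$$\|\chi_\tau^{R_0}\Phi(\tau,\sigma)\chi_\sigma^{R_0}\|_\infty\le|B_\eta|^{-1}e^{\omega(\eta)(\tau-\sigma)}m(\tau,\sigma).$$
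Choose $\eta$ with $\omega(\eta)<\eps$ and combine the three inequalities.
\end{proof}

\subsection{Behaviour of $\lambda_p$ with respect to the quadratic mean speed}
In this subsection $\M$ is symmetric, so that $\mathsf b=0$ and $\nu$ is even. We fix a unit vector $e$. The main inequality is proved first for a regularised problem on a torus.

Let $\mathbb T=\R^N/n\mathbb Z^N$, $b\in C^\infty(\mathbb T)$ and $c>0$. Consider
\begin{equation}\label{eq:N}
\mathcal Nu:=\dv(\mathsf A_0\nabla u)+\int(u(\cdot-z)-u)\,\nu_0(dz)+bu,
\end{equation}
where $\mathsf A_0$ is a constant symmetric positive definite matrix and $\nu_0$ is a finite even measure. The operators $\mathcal N\pm c\partial_e$ are adjoint to each other. For large values of the spectral parameter their resolvents are compact and strongly positive on $C(\mathbb T)$. The Krein--Rutman theorem and elliptic regularity thus give $\lambda_1\in\R$ and smooth $\varphi,\psi>0$ with
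$$(\mathcal N+c\partial_e+\lambda_1)\varphi=0,\qquad(\mathcal N-c\partial_e+\lambda_1)\psi=0,\qquad\int_{\mathbb T}\varphi\psi=1 .$$

\begin{lemma}\label{lem:torus}
Let $\xi\in H^1(s,t)$ satisfy $\int_s^t\dot\xi^2\le c^2(t-s)$. Let $u$ solve $\partial_tu=\mathcal Nu+\dot\xi\,\partial_eu$ with $u(s)\equiv1$. Then $\max_{\mathbb T}u(t)\ge e^{-\lambda_1(t-s)}$.
\end{lemma}

\begin{proof}
We rely on the following inequality.

\begin{claim}\label{cl:quad}
There is $E\ge0$ such that, for all smooth $v>0$ and all $\theta\in\R$,
$$\int_{\mathbb T}\varphi\psi\,\frac{\mathcal Nv+\theta c\,\partial_ev}{v}\ge-\lambda_1+(1-\theta^2)E .$$
\end{claim}

Granting the claim, let $\xi$ be any smooth function. Take $v=u(r)$ and $\theta=\dot\xi(r)/c$, and integrate in $r$. We get
$$\log\max_{\mathbb T}u(t)\ge\int_{\mathbb T}\varphi\psi\log u(t)\ge-\lambda_1(t-s)+E\int_s^t\Big(1-\frac{\dot\xi^2}{c^2}\Big).$$
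By the Feynman--Kac formula, $u(t)$ depends continuously on $\xi$ in the uniform norms. So this inequality extends to $\xi\in H^1$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of the Claim]
Set $\varrho:=\sqrt{\varphi\psi}$, and write $\varphi=\varrho e^h$, $\psi=\varrho e^{-h}$ and $v=\varrho e^w$. Let $F_\theta(w)$ denote the left-hand side of the claim. Put
$$\nabla_zw(x):=w(x-z)-w(x),\qquad\Pi(dx,dz):=\varrho(x)\varrho(x-z)\,dx\,\nu_0(dz).$$
The map $(x,z)\mapsto(x-z,-z)$ preserves $\Pi$ and changes the sign of $\nabla_zw$. Using this fact, an integration by parts and $\int\varrho\,\partial_e\varrho=0$, we find
$$F_\theta(w)=\int\varrho e^{-w}(\mathcal N+\theta c\partial_e)(\varrho e^w)=C_0+\mathcal E(w)+\theta c\int\varrho^2\partial_ew,$$
where $C_0$ depends on neither $w$ nor $\theta$, and
$$\mathcal E(w):=\int\varrho^2\,\mathsf A_0\nabla w\cdot\nabla w+\int\cosh(\nabla_zw)\,d\Pi .$$
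Introduce the non-negative symmetric bilinear form
$$\mathcal Q(w,w'):=\int\varrho^2\,\mathsf A_0\nabla w\cdot\nabla w'+\frac12\int\frac{\sinh\nabla_zh}{\nabla_zh}\,\nabla_zw\,\nabla_zw'\,d\Pi ,$$
where the quotient is $1$ when $\nabla_zh=0$.

We have $F_1(h)=-\lambda_1$. The derivative of $F_1$ at $h$ in the direction $w$ is
$$\int\psi\,(\mathcal N+c\partial_e)(\varphi w)-\int\psi w\,(\mathcal N+c\partial_e)\varphi,$$
and it vanishes by the equations for $\psi$ and $\varphi$. The derivative of $\mathcal E$ at $h$ is $2\mathcal Q(h,\cdot)$. Therefore
$$c\int\varrho^2\partial_ew=-2\mathcal Q(h,w)\quad\text{for all smooth } w.$$
The function $y\mapsto\cosh\sqrt y$ is convex on $[0,\infty)$, since its power series has positive coefficients. Its tangent line at $y=(\nabla_zh)^2$ gives
$$\mathcal E(w)-\mathcal E(h)\ge\mathcal Q(w,w)-\mathcal Q(h,h).$$
Combining the last two displays,
\begin{align*}
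F_\theta(w)-F_1(h)&\ge\mathcal Q(w,w)-2\theta\mathcal Q(h,w)+\mathcal Q(h,h)\\
&=\mathcal Q(w-\theta h,w-\theta h)+(1-\theta^2)\mathcal Q(h,h).
\end{align*}
The claim holds with $E=\mathcal Q(h,h)$.
\end{proof}

We now transfer the lemma to the original problem.

\begin{proposition}\label{prop:key}
Let $c_0\ge0$ and $\lambda>\lambda_p(c_0e)$. There is $c>c_0$ with the following property. For every motion $X=\xi e$ with $\xi\in H^1_{loc}$, there is $T_0$ such that
$$m(t,s)\ge e^{-\lambda(t-s)}\quad\text{whenever}\quad t-s\ge T_0\ \text{ and }\ \int_s^t\dot\xi^2\le c^2(t-s).$$
\end{proposition}

\begin{proof}
\emph{Step One: truncation of the potential.} Fix $\lambda'\in(\lambda_p(c_0e),\lambda)$ and $\zeta\in C_c(\R^N)$ with $\one_B\le\zeta\le1$. By Proposition \ref{prop:steady} and \eqref{eq:link1}, there is $T$ such that $S_T^{c_0e}\zeta\ge4e^{-\lambda'T}$ on $\supp\zeta$. By \eqref{eq:S}, there is then $c'>c_0$ such that $S_T^{c'e}\zeta\ge3e^{-\lambda'T}$ on $\supp\zeta$. We take any $c\in(c_0,c')$.

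Now fix $X$. Let $L$ be as in \eqref{eq:rough} and set $\tilde q:=\max(L,\|a\|_\infty)$. Choose a continuous function $\tilde a$ with $-\tilde q\le\tilde a\le a$, equal to $a$ on a large ball and to $-\tilde q$ outside a larger ball $B_{\tilde R-1}$. A tilde will mark objects built from $\tilde a$. If the first ball is large enough, \eqref{eq:S} gives
\begin{equation}\label{eq:bump}
\tilde S_T^{c'e}\zeta\ge2e^{-\lambda'T}\quad\text{on }\supp\zeta .
\end{equation}

\emph{Step Two: regularisation.} We show that
\begin{equation}\label{eq:global}
\|\tilde\Phi(t,s)1\|_\infty\ge e^{-\lambda'(t-s)}\quad\text{whenever}\quad\int_s^t\dot\xi^2\le c'^2(t-s).
\end{equation}
The function $\tilde a$ is constant outside a ball. So for large $n$ there is a smooth $n\mathbb Z^N$-periodic function $b_n$ with $|b_n-\tilde a|\le1/n$ on $[-3n/4,3n/4]^N$. Let $Y^n$ be obtained from $Y$ by deleting the jumps smaller than $1/n$ and adding $1/n$ times an independent Brownian motion. By the L\'evy--It\^o decomposition, $Y^n\to Y$ in probability, uniformly on bounded time intervals. The generator of $Y^n$, plus the potential $b_n$, has the form \eqref{eq:N}. Let $(\lambda_n,\varphi_n)$ be its periodic eigenpair for the speed $c'$.

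Let $S^n$ be the semigroup \eqref{eq:S} built from $Y^n$, $b_n$ and $c'e$. Then $S^n_T\zeta\to\tilde S_T^{c'e}\zeta$ uniformly on $\supp\zeta$. By \eqref{eq:bump}, $S_T^n\zeta\ge e^{-\lambda'T}\zeta$ on $\R^N$ for large $n$. Normalise $\varphi_n\ge\zeta$. Then
$$e^{-\lambda_nkT}\varphi_n=S^n_{kT}\varphi_n\ge e^{-\lambda'kT}\zeta\quad\text{for all } k\in\mathbb N,$$
and so $\lambda_n\le\lambda'$. Lemma \ref{lem:torus} now gives a point $x_n\in[-n/2,n/2]^N$ with
$$\E\exp\int_s^tb_n\big(x_n+X(t)-X(r)-Y^n_{t-r}\big)\,dr\ge e^{-\lambda'(t-s)}.$$
With probability tending to $1$, the argument of $b_n$ stays in $[-3n/4,3n/4]^N$. As $\tilde a$ is uniformly continuous, the left-hand side differs from $\tilde\Phi(t,s)1(x_n+X(t))$ by $o(1)$. This proves \eqref{eq:global}.

\emph{Step Three: return to the niche.} Suppose that $\int_s^t\dot\xi^2\le c^2(t-s)$, and put $s'=s+2$, $t'=t-2$. Since $c<c'$, \eqref{eq:global} applies to $[s',t']$ when $t-s$ is large. Let $s'\le\sigma\le\tau\le t'$. Two uses of \eqref{eq:link1}, followed by \eqref{eq:rough} and the inequalities $\tilde a\le a$ and $\tilde q\ge L$, give
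$$m(t,s)\ge\kappa\,m(t,\tau+1)\,m_{\tilde R}(\tau,\sigma)\,m(\sigma-1,s)\ge\kappa\,e^{-\tilde q(t'-\tau+\sigma-s')}\,\tilde m_{\tilde R}(\tau,\sigma).$$
Likewise $m(t,s)\ge\kappa e^{-\tilde q(t'-s')}$. Lemma \ref{lem:loc}, applied to $\tilde a$, therefore yields
$$e^{-\lambda'(t'-s')}\le\|\tilde\Phi(t',s')1\|_\infty\le Ce^{\eps(t'-s')}m(t,s).$$
It remains to take $\eps<\lambda-\lambda'$ and $T_0$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:worst}]
Apply Proposition \ref{prop:key} with $c_0=c_2(X)$. Since $c>c_2(X)$, the integral condition holds on all sufficiently long intervals. So $\lambda_p[X]\le\lambda$ for every $\lambda>\lambda_p(c_2(X)e)$, which is \eqref{eq:worst}.

For the lower bound, note that $S_t^0$ is a self-adjoint semigroup on $L^2$, so its norm is $e^{\gamma t}$ for some $\gamma$. If $X$ is a step function, $\Phi(t,s)$ is a product of operators $S^0_r$ conjugated by translations. Hence $m(t,s)\le|B|e^{\gamma(t-s)}$. By almost everywhere approximation in \eqref{eq:FK} this holds for all motions, and $\lambda_p[X]\ge-\gamma$.

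Finally, let $u\ge0$ be bounded and compactly supported, with $\|u\|_2=1$. The spectral theorem and Jensen's inequality give $\langle u,S^0_tu\rangle\ge\langle u,S_1^0u\rangle^t$ for $t\ge1$. Thus $e^{-\lambda_p(0)}\ge\langle u,S^0_1u\rangle$. Taking the supremum over $u$ gives $\lambda_p(0)\le-\gamma$.
\end{proof}

\subsection{Behaviour of $\lambda_p$ with respect to the mean velocity}
Here $\M$ need not be symmetric. Write $\E e^{\alpha\cdot Y_T}=e^{T\Lambda(\alpha)}$. The number $\Lambda(\alpha)$ is finite if and only if $\int_{|z|>1}e^{\alpha\cdot z}\nu(dz)<\infty$ \cite[Theorem 25.17]{Sato}. The Markov property gives $\Gamma_\alpha(T+T')\le\Gamma_\alpha(T)\Gamma_\alpha(T')$, because the position $Y_T$ can be absorbed into $X$. Hence the limit $H(\alpha)$ exists, and
\begin{equation}\label{eq:HLambda}
\Lambda(\alpha)+\inf a\le H(\alpha)\le\Lambda(\alpha)+\sup a .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:best}]
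\emph{Step One: lower bound and extinction.} Let $X$ have mean velocity $c$, and let $H(\alpha)<\infty$ and $\eps>0$. By \eqref{eq:FKfor},
$$m(\tau,\sigma)\le Ce^{-\alpha\cdot(X(\tau)-X(\sigma))}\,\Gamma_\alpha(\tau-\sigma)\le Ce^{(H(\alpha)-\alpha\cdot c+\eps)(\tau-\sigma)+o(t)},$$
uniformly for $0\le\sigma\le\tau\le t$. Taking $\sigma=0$ and $\tau=t$ gives $\lambda_p[X]\ge I(c)$. If $I(c)>0$, choose $\alpha$ and $\eps$ with $H(\alpha)-\alpha\cdot c+\eps<0$. Lemma \ref{lem:loc} then shows that $\|\Phi(t,0)1\|_\infty$ decays exponentially, and so does every solution.

\emph{Step Two: a convex function.} Let $\mathcal K$ be the set of triples $(T,z,\gamma)$, $T>0$, such that
$$\Phi(T,0)\one_B\ge e^\gamma\one_{B+z}$$
for some smooth path $X$ on $[0,T]$ that equals $0$ near $t=0$ and $z$ near $t=T$. Concatenation of paths shows that $\mathcal K$ is stable under addition. By Lemma \ref{lem:spread}, for each $R$ there is $C_R$ such that $(1,z,-C_R)\in\mathcal K$ for all $|z|\le R$. Define
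$$\ell(c):=\inf\{-\gamma/T\,|\,(T,cT,\gamma)\in\mathcal K\}\in[-\|a\|_\infty,+\infty).$$
Each of these paths extends to a smooth periodic motion, to which Proposition \ref{prop:basic} applies. So it suffices to prove $\ell\le I$.

The function $\ell$ is convex. Indeed, let $(T_i,c_iT_i,\gamma_i)\in\mathcal K$ for $i=1,2$, and let $c=\theta_1c_1+\theta_2c_2$ be a convex combination. Add $\lfloor n\theta_i/T_i\rfloor$ copies of the $i$-th triple, and one triple $(1,z_n,-C_R)$ chosen to make the overall velocity exactly $c$. The vectors $z_n$ are bounded, so $R$ can be fixed. Letting $n\to\infty$ gives $\ell(c)\le-\sum_i\theta_i\gamma_i/T_i$.

A finite convex function equals its double Legendre transform. We are therefore reduced to proving
\begin{equation}\label{eq:goal}
H(\alpha)\le\ell^*(\alpha):=\sup_c(\alpha\cdot c-\ell(c))=\sup_{(T,z,\gamma)\in\mathcal K}\frac{\alpha\cdot z+\gamma}{T}.
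\end{equation}

\emph{Step Three: proof of \eqref{eq:goal}.} We may assume $\ell^*(\alpha)<\infty$. Let $\eps>0$, and let $\eta\le1$ satisfy $\omega(\eta)\le\eps$. For a bounded Borel path $X$ on $[0,T]$ write $W:=\exp\int_0^Ta(Y_t-X(t))\,dt$. Restricting \eqref{eq:FKfor} to $y\in B_\eta$ gives, for every $z$,
$$\langle\one_{B_3(z)},\Phi(T,0)\one_B\rangle\ge|B_\eta|e^{-\eps T}\,\E[W;\,|Y_T-z|\le1].$$
At the cost of a factor $2$, we may replace $X$ on the left by a smooth path vanishing near $0$. Continue this path smoothly to $z$ during $[T,T+1]$. By Lemma \ref{lem:spread}, $(T+1,z,\gamma)\in\mathcal K$ with
$$e^\gamma=\kappa e^{-\eps T}\E[W;\,|Y_T-z|\le1],$$
where $\kappa$ does not depend on $X$, $z$ or $T$. Now use $\alpha\cdot z+\gamma\le\ell^*(\alpha)(T+1)$ and cover $B_{T^2}$ by $O(T^{2N})$ unit balls. For $T\ge1$ we get
\begin{equation}\label{eq:trunc}
\sup_X\E\big[e^{\alpha\cdot Y_T}W;\,|Y_T|\le T^2\big]\le Ce^{(\ell^*(\alpha)+2\eps)T}.
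\end{equation}

To remove the truncation, write $Y=Y'+Y''$, where $Y''$ is the sum of the jumps larger than $n\ge1$. The two processes are independent. Let $H_n$ and $\Lambda_n$ be the analogues of $H$ and $\Lambda$ for $Y'$, and let $\nu_n:=\nu(\{|z|>n\})$. Restrict \eqref{eq:trunc} to the event that $Y''$ vanishes on $[0,T]$, which has probability $e^{-\nu_nT}$. The process $Y'$ has all exponential moments, so the event $|Y'_T|>T^2$ contributes at most $e^{CT-T^2}$ to the expectation defining $H_n$. Hence
$$H_n(\alpha)\le\ell^*(\alpha)+\nu_n .$$
By \eqref{eq:HLambda}, the numbers $\Lambda_n(\alpha)=\Lambda_1(\alpha)+\int_{1<|z|\le n}(e^{\alpha\cdot z}-1)\,\nu(dz)$ are then bounded above. It follows that $\int_{|z|>1}e^{\alpha\cdot z}\nu(dz)<\infty$.

Finally, condition on $Y''$ in \eqref{eq:H}. Since $X-Y''$ is again a bounded Borel path, we obtain
$$H(\alpha)\le H_n(\alpha)+\int_{|z|>n}(e^{\alpha\cdot z}-1)\,\nu(dz)\le\ell^*(\alpha)+\int_{|z|>n}e^{\alpha\cdot z}\nu(dz).$$
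Letting $n\to\infty$ proves \eqref{eq:goal}. Thus $I=\ell$ is finite and convex, hence continuous. The statement on persistence follows from Theorem \ref{thm:crit}, whose proof below does not use the present theorem.
\end{proof}

Since $I^*\le H$ by the definition of $I$, this proof also shows that $H=I^*$.

\section{The sufficient condition: persistence and uniqueness}\label{s:suff}

We prove Theorem \ref{thm:crit}(i). Assume $\lambda_p[X]<0$, and let $U$ be a non-trivial solution.

\subsection{Step One: a lower bound}
By \eqref{eq:link1}, there are $\delta>0$ and $T\ge2$ such that $\Phi(s+T,s)\chi_s\ge e^{\delta T}\chi_{s+T}$ for all $s$. The solution of \eqref{eq:main} issued from $\eta\chi_s$ at time $s$ stays below $\eta e^{\|a\|_\infty T}$ on $[s,s+T]$. For $\eta$ small, its growth rate is therefore at least $a-\delta$. Hence
$$U(s)\ge\eta\chi_s\quad\Longrightarrow\quad U(s+T)\ge\eta\chi_{s+T}.$$
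By Lemma \ref{lem:spread}, $U(1)\ge\eta\chi_1$ for $\eta$ small. So $U(1+nT)\ge\eta\chi_{1+nT}$ for all $n$. A second use of that lemma gives $\inf_{t\ge2}\inf_{B_R(X(t))}U(t)>0$ for every $R$. The population persists.

\subsection{Step Two: all solutions merge}
Let $V$ be the solution issued from a constant $M\ge\max(M_0,\|U(0)\|_\infty)$. It suffices to show that $W:=V-U\ge0$ tends to $0$ uniformly. We have
$$\partial_tW=\M[W]+g(V)W-U\big(g(U)-g(V)\big).$$
We work with $t\ge2$, so that $V\ge U\ge\underline u\,\chi_t$ for some $\underline u>0$. Let $\eps>0$. Since $g$ is continuous and strictly decreasing in $s$, compactness gives $\gamma>0$ such that
$$U\big(g(U)-g(V)\big)\ge\gamma\chi_t\,(W-\eps).$$
Set $\mathcal L:=\partial_t-\M-g(V)+\gamma\chi_t$. Then $\mathcal LV=\gamma\chi_tV$, and so
$$\mathcal LW\le\gamma\eps\chi_t\le\mathcal L(\eps V/\underline u).$$
With $\eta:=\gamma\underline u/K$, assumption \eqref{H3} gives
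$$\mathcal L(V+\eta)\ge\gamma\underline u\,\chi_t-a\eta\ge q\eta\ge\delta'(V+\eta),\qquad\delta':=\frac{q\eta}{M+\eta}.$$
The comparison principle now yields
$$0\le W(t)\le\eps V(t)/\underline u+e^{-\delta'(t-2)}(V(t)+\eta).$$
Let $t\to\infty$ and then $\eps\to0$. This proves (i).

\begin{remark}\label{rem:avg}
Let $\M$ be symmetric and let $X=\xi e$ be a motion with $\xi\in H^1_{loc}$. Suppose that $c_0^2:=\limsup_{t\to\infty}\frac1t\int_0^t\dot\xi^2$ is finite and that $\lambda_p(c_0e)<0$. Then every non-trivial solution persists on average:
$$\liminf_{t\to\infty}\frac1t\int_0^t\|U(r)\|_\infty\,dr>0.$$
Indeed, Proposition \ref{prop:key} gives $\delta>0$ with $m(t,1)\ge e^{2\delta t}$ for large $t$. We have $U(1)\ge\eta\chi_1$ and $g(U)\ge a-\delta-C\|U\|_\infty$. Hence
$$M|B|\ge\langle\chi_t,U(t)\rangle\ge\eta\exp\Big(\delta t-C\int_0^t\|U(r)\|_\infty\,dr\Big).$$
If $\dot\xi$ is a bounded stationary ergodic process, $c_0^2$ is almost surely its second moment.
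\end{remark}

\section{The necessary condition}\label{s:nec}

We prove Theorem \ref{thm:crit}(ii), including the critical case $\lambda_p[X]=0$. Suppose that a solution $U\le M$ satisfies $\liminf_{t\to\infty}\int_{B_R(X(t))}U>0$ for some $R$. We must show that $\lambda_p[X]<0$.

By Lemma \ref{lem:spread}, there are $\underline u>0$ and $t_0$ such that $U(t)\ge\underline u\,\chi_t$ for $t\ge t_0$. Then $(a-g(U))U\ge\gamma\chi_t$ for some $\gamma>0$. Fix $0<\eta<\min(\underline u,\gamma/K)$ and set $Z:=U-\eta$. For $t\ge t_0$,
$$\partial_tZ-\M[Z]-aZ=-(a-g(U))U+a\eta\le-q\eta\le-\delta Z,\qquad\delta:=\frac{q\eta}{M}.$$
By Lemma \ref{lem:tail}, after increasing $t_0$, there is $R'\ge R_0+1$ with $Z(s)\le M\chi_s^{R'}$ for $s\ge t_0$. The comparison principle gives
$$Z(t)\le Me^{-\delta(t-s)}\Phi(t,s)\chi_s^{R'}\quad\text{for } t\ge s\ge t_0 .$$
Integrating over $X(t)+B$, we get $m_{R'}(t,s)\ge M^{-1}(\underline u-\eta)|B|\,e^{\delta(t-s)}$. Starting times $s<t_0$ are covered by \eqref{eq:link2}. Hence $\lambda_p[X]\le-\delta<0$.

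\section{Long time behaviour for periodic motions}\label{s:long}

We prove Theorem \ref{thm:crit}(iii). Let $V$ be the solution issued from a constant $M\ge M_0$. The functions $V_n(t,x):=V(t+nT,x+ncT)$ solve \eqref{eq:main} and decrease with $n$. By dominated convergence, their pointwise limit $\bar U$ is a solution, and $\bar U(t+T,x+cT)=\bar U(t,x)$.

\subsubsection*{Case $\lambda_p[X]<0$}
By (i), $\bar U$ is positive and attracts every non-trivial solution. The uniform distance between two such waves is periodic in $t$ and tends to $0$, so they coincide.

\subsubsection*{Case $\lambda_p[X]\ge0$}
We first note that $\bar U(0)=0$ almost everywhere. Otherwise $\int_{B_R(X(nT))}\bar U(nT)$ would be a positive constant for $R$ large, and Lemma \ref{lem:spread} would contradict (ii).

Next we show that $\bar U(0)=0$ everywhere. Only the atom of $p_t$ contributes to the Feynman--Kac formula for $\bar U(t)$. If $\beta=\infty$, this gives $\bar U(T)\equiv0$, as required. Let $\beta<\infty$. By dyadic subdivision, $Y$ vanishes on the whole of $[0,t]$ with probability $e^{-\beta t}$. This event therefore coincides almost surely with $\{Y_t=0\}$, and
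$$\bar U(t,x)=\bar U(0,x)\exp\int_0^t\big(g(x-X(r),\bar U(r,x))-\beta\big)\,dr .$$
If $c\ne0$, the time spent by $x-X(r)$ in $B$ is bounded uniformly in $x$. Hence $\|\bar U(0)\|_\infty=\|\bar U(nT)\|_\infty\to0$.

If $c=0$ and $\bar U(0,x_0)>0$, the integral above vanishes at $(t,x)=(T,x_0)$. As $g$ is strictly decreasing in $s$, there are $\delta>0$ and a ball $D$ around $x_0$ on which $\int_0^Ta(x-X(r))\,dr\ge(\beta+\delta)T$. Then $\Phi(T,0)\one_D\ge e^{\delta T}\one_D$, and Proposition \ref{prop:basic} gives $\lambda_p[X]<0$, a contradiction.

The continuous functions $V_n(0,\cdot)$ thus decrease to $0$. By Dini's theorem and Lemma \ref{lem:tail}, the convergence is uniform on $\R^N$. Since $\|V(nT+r)\|_\infty\le e^{\|a\|_\infty r}\|V(nT)\|_\infty$ and $M$ is arbitrary, the population dies out. In particular no positive wave exists. The proof of Theorem \ref{thm:crit} is complete.

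\section{Critical speeds and the tail of the kernel}\label{s:speeds}

\subsection{The two speeds}
We prove parts (i)--(iii) of Theorem \ref{thm:speeds}. Applied to steady motions with $e=\pm1$, Theorem \ref{thm:worst} shows that $\lambda_p(c)$ is even and non-decreasing in $|c|$. By Proposition \ref{prop:key}, the set $\{c\ge0\,|\,\lambda_p(c)<0\}$ has no largest element. So it equals $[0,c^*)$, with $c^*>0$. Part (i) now follows from Theorems \ref{thm:crit} and \ref{thm:worst}.

The set of $r\in[0,1]$ with $|x+cr-Y_r|\le R_0$ has measure at most $2(R_0+\sup_{r\le1}|Y_r|)/|c|$. By \eqref{eq:S} and dominated convergence, $\limsup_{|c|\to\infty}\|S_1^c1\|_\infty\le e^{-q}$. Hence $\lambda_p(c)>0$ for large $|c|$, and $c^*<\infty$.

Extend a periodic motion $X$ to $t\in\R$. By \eqref{eq:FK}, \eqref{eq:FKfor} and the symmetry of $Y$, replacing $X(t)$ by $X(-t)$ turns $m(t,s)$ into $m(-s,-t)$. This preserves $\lambda_p[X]$ and reverses the mean velocity. So $I$ is even, and so is $H=I^*$. Theorems \ref{thm:worst} and \ref{thm:best} also give $\min I=I(0)=\lambda_p(0)$, whence $H(0)=-\lambda_p(0)>0$.

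It follows that $I(c)=\sup_{\alpha\ge0}(\alpha|c|-H(\alpha))$ is non-positive exactly when $|c|\le c^\sharp$. By convexity and $I(0)<0$, it is negative for $|c|<c^\sharp$. Theorem \ref{thm:best} then gives (ii), and hence $c^*\le c^\sharp$. Part (iii) follows from \eqref{eq:HLambda}.

\subsection{The gap between the two speeds}
We prove (iv). If $\nu=0$, then $\M=d\,\partial_{xx}$ with $d>0$. The Liouville transform gives $\lambda_p(c)=\lambda_p(0)+c^2/(4d)$. By the Cameron--Martin formula, the weight $e^{\alpha Y_T-d\alpha^2T}$ adds a constant drift to $Y$, which can be absorbed into $X$. So $H(\alpha)=d\alpha^2+H(0)$, and $c^*=c^\sharp=2\sqrt{-d\lambda_p(0)}$.

Now let $\nu\ne0$. Fix $z_0>0$ in the support of $\nu$, and $0<\rho<z_0$. Let $a_0$ be a Lipschitz function with $|a_0|\le1$, equal to $1$ on $[-\rho,\rho]$ and to $-1$ outside $[-2\rho,2\rho]$. We take $f(x,s)=s(Aa_0(x)-s)$ with $A$ large.

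\subsubsection*{Step One: a fast motion with persistence}
Let $F:=[z_0-\rho/8,z_0+\rho/8]$, so that $0<\nu(F)<\infty$. Let $z_1\in F$ be a median of $\nu$ restricted to $F$. Set
$$T:=\frac{2\log A}{A},\qquad X(t):=z_1\lfloor t/T\rfloor,\qquad D:=[-\rho/2,\rho/2].$$
For $x\in D$ we have
$$\Phi(T,0)\one_D(z_1+x)=\E\Big[\one_D(z_1+x-Y_T)\exp\int_0^TAa_0(z_1+x-Y_r)\,dr\Big].$$
Write $Y=Y'+Y''$, where $Y''$ is the sum of the jumps lying in $F\cup(-F)$. The process $Y'$ is symmetric and independent of $Y''$. For $x\ge0$, consider the event on which
\begin{itemize}
\item $Y''$ jumps exactly once in $[0,T]$, before time $1/A$, by an amount in $F\cap[z_1,\infty)$;
\item $\sup_{r\le T}|Y'_r|\le\rho/4$ and $Y'_T\ge0$.
\end{itemize}
For $x<0$, use $F\cap(-\infty,z_1]$ and $Y'_T\le0$ instead. Since $T\to0$ as $A\to\infty$, this event has probability at least $\nu(F)/(5A)$ for large $A$. On it, $z_1+x-Y_r$ lies in $[-\rho,\rho]$ for $1/A\le r\le T$ and ends in $D$. The exponential is then at least $e^{AT-2}=A^2e^{-2}$.

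So $\Phi(T,0)\one_D\ge2\,\one_{D+z_1}$ for large $A$, and $\lambda_p[X]<0$ by Proposition \ref{prop:basic}. Theorem \ref{thm:worst} gives $\lambda_p(0)<0$, and part (ii) gives
$$c^\sharp\ge\frac{z_1}{T}\ge\frac{z_0A}{4\log A}.$$

\subsubsection*{Step Two: an upper bound for $c^*$}
Let $\psi$ be smooth, non-decreasing and constant near $\pm\infty$, with $0\le\psi\le1$ and $\psi'\ge1/(5\rho)$ on $[-2\rho,2\rho]$. Put $\varphi:=A^{-\psi/2}$. Then $\varphi\ge A^{-1/2}$ and $|\M[\varphi]|\le C\|\varphi\|_{C^2}\le C\log^2A$. So $\M[\varphi]\le\frac A2\varphi$ for large $A$.

Take $c:=20\rho A/\log A$. Then $c\varphi'\le0$ on $\R$, and $c\varphi'\le-2A\varphi$ on $[-2\rho,2\rho]$. Therefore
$$c\varphi'+\M[\varphi]+Aa_0\varphi\le-\tfrac A2\varphi\quad\text{on }\R .$$
This gives $\lambda_p(c)>0$, so $c^*\le c$. Hence $c^\sharp/c^*\ge z_0/(80\rho)$. As $\rho$ is arbitrarily small, Theorem \ref{thm:speeds} is proved.

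\begin{remark}\label{rem:two}
In Theorem \ref{thm:speeds}(i), the quadratic mean cannot be replaced by a mean of order $p<2$. Take $\M=\partial_{xx}$ and $c_1>c^*$ with $\lambda_p(c_1)<q$. By Lemma \ref{lem:loc}, $\|S_t^c1\|_\infty\le C_\eps e^{(\eps-\lambda_p(c))t}$ for $c=0$ and $c=c_1$. Alternate periodically rests and runs at speed $c_1$, the runs taking a fraction $\vartheta$ of the time. If $\vartheta c_1^2>(c^*)^2$ and the period is long, the population dies out. This condition is compatible with $\vartheta c_1^p<(c^*)^p$.
\end{remark}

\subsection{Motions that turn}
\begin{proof}[Proof of Proposition \ref{prop:turn}]
Iterating Lemma \ref{lem:spread} along a chain of unit balls, we find $L>0$, depending only on $J$, such that
\begin{equation}\label{eq:travel}
e^{-T}p_T\star\one_D\ge e^{-LT}|D|\,\one_{D+z}
\end{equation}
for all integers $T\ge1$, all $|z|\le2T$ and all balls $D$ of radius at most $1$. Set $A:=L+2$ and $f(x,s)=s(a(x)-s)$. Here $a$ is radial and Lipschitz, $-1\le a\le A$, and
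$$a(x)=A\ \text{ if }\big||x|-\rho\big|\le\delta,\qquad a(x)=-1\ \text{ if }\big||x|-\rho\big|\ge2\delta .$$
We shall choose first $\delta\le1$ small and then $\rho$ large.

Let $X(t):=\eta(\sin t,\sin2t,\dots,\sin Nt)$, with $\eta>0$ so small that $|\dot X|\le\eps$. This analytic curve lies in no affine hyperplane, so it spends zero time in each. Let $\theta(\delta)$ be the supremum, over all slabs of width $6\delta$, of the time it spends in the slab during $[0,2\pi]$. By compactness, $\theta(\delta)\to0$ as $\delta\to0$.

For $\rho$ large and any $y$, the part of the shell $\{x\,|\,||y-x|-\rho|\le2\delta\}$ within distance $\eta\sqrt N$ of the origin lies in such a slab. On $[0,2\pi]$ the process $Y$ takes at most $P+1$ values, where $P$ is a Poisson variable of mean $2\pi$. So \eqref{eq:FK} gives
$$\|\Phi(2\pi,0)1\|_\infty\le e^{-2\pi}\,\E\,e^{(A+1)\theta(\delta)(P+1)}.$$
Fix $\delta$ so that the right-hand side is less than $1$. For all large $\rho$, the population then dies out along $X$.

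Now consider a steady motion with $|c|\le1$. Take a unit vector $e\perp c$ and set $D:=B_{\delta/2}(\rho e)$. Fix an integer $T\ge1$ with $e^T|D|\ge2$. If $\rho$ is so large that $\sqrt{\rho^2+T^2}\le\rho+\delta/2$, then $a(x-ct)=A$ for $x\in D$ and $0\le t\le T$. Keeping only the paths without jumps, we get $\Phi(T,0)\one_D\ge e^{(A-1)T}\one_D$. By \eqref{eq:travel},
$$\Phi(2T,0)\one_D\ge e^{(A-1-L)T}|D|\,\one_{D+2cT}\ge2\,\one_{D+2cT}.$$
Proposition \ref{prop:basic} gives $\lambda_p(c)<0$, and the population persists.
\end{proof}

\end{document}
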